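\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title[Sharp localization for monotone potentials]{A short proof of sharp arithmetic localization for monotone quasiperiodic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jitomirskaya and Kachkovskiy that quasiperiodic Schr\"odinger operators with anti-Lipschitz monotone potentials are localized, for every phase, wherever $L(E)>\beta(\alpha)$. The proof uses three boxes of one size and treats all frequencies alike.
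\end{abstract}
\maketitle

\section{Introduction and main results}

Consider the quasiperiodic Schr\"odinger operators on $\ell^2(\Z)$
\begin{equation}\label{eq_h}
(H(x)\psi)(m)=\psi(m+1)+\psi(m-1)+f(x+m\alpha)\psi(m),\quad x\in\R,\ \alpha\in\R\setminus\Q.
\end{equation}
A positive Lyapunov exponent $L(E)$ favors localization, while close returns of the rotation work against it. The strength of these returns is measured by
$$
\beta(\alpha):=\limsup_{k\to\infty}\frac{\log q_{k+1}}{q_k},
$$
where $q_k$ are the continued fraction denominators of $\alpha$. The two effects are known to balance at $L(E)=\beta(\alpha)$ for the Maryland model \cite{JL17} and for the almost Mathieu operator \cite{AYZ,JL18}. Jitomirskaya and Kachkovskiy \cite{JK24} proved localization up to this threshold for all $f$ such that
\begin{gather}
f\colon\R\to[-\infty,+\infty),\quad f(x+1)=f(x),\label{eq_f1}\\
f(y)-f(x)\ge\gamma(y-x)\quad\text{for }0\le x<y<1,\text{ with some }\gamma>0,\label{eq_f2}\\
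\int_0^1\log(1+|f(x)|)\,dx<+\infty.\label{eq_f3}
\end{gather}

The value $f(0)=-\infty$ is allowed. If $f(x+m_0\alpha)=-\infty$, we call $m_0$ the \emph{infinite site} of $H(x)$; there is at most one. In that case $H(x)$ is the direct sum of the Dirichlet operators on the two half-lines of $\Z\setminus\{m_0\}$. A solution of $H(x)\psi=E\psi$ is then a sequence that vanishes at $m_0$ and satisfies the equation at all other sites. A \emph{generalized eigenfunction} is a non-zero polynomially bounded solution.

The purpose of this paper is to give a short proof of their result, \cite[Theorem 1.1]{JK24}, together with the decay rate obtained there.

\begin{theorem}\label{th_main}
Assume \eqref{eq_f1} -- \eqref{eq_f3}, and let $x\in\R$ be arbitrary. If $L(E)>\beta(\alpha)$, then every generalized eigenfunction $\psi$ of $H(x)$ with energy $E$ satisfies
$$
\limsup_{|m|\to\infty}\frac{\log|\psi(m)|}{|m|}\le-(L(E)-\beta(\alpha)).
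$$
The spectral measures of $H(x)$ are pure point on $\{E\in\R\colon L(E)>\beta(\alpha)\}$.
\end{theorem}

We deduce it from a statement about phases. Given $E$ and $\delta>0$, call $x$ a \emph{$\delta$-central phase} if $H(x)\psi=E\psi$ has a solution with
\begin{equation}\label{eq_central}
\psi(0)=1,\qquad|\psi(m)|\le e^{\delta|m|}\quad\text{for all }m\in\Z.
\end{equation}

\begin{theorem}\label{th_finite}
Assume \eqref{eq_f1} -- \eqref{eq_f3}, and let $0<\delta<L(E)-\beta(\alpha)$. Then there are only finitely many $\delta$-central phases modulo $1$.
\end{theorem}

Non-perturbative localization for monotone potentials was first proved for Diophantine $\alpha$ in \cite{JK19,Kach}, and for weakly Liouville $\alpha$ in \cite{KZ}. The sharp result of \cite{JK24} rests on discrepancy bounds for box eigenvalues and a large deviation theorem on all scales. These are combined with Lagrange interpolation in five regularity lemmas, one for each arithmetic regime, and the resulting good intervals are patched by an expansion over paths. The recent extensions to potentials with flat pieces \cite{JLS} and to long-range operators \cite{Cao} follow the same scheme. None of these steps is needed here. They are replaced by the following three.

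\begin{enumerate}
\item The determinant of a box at $E$ is compared with the determinant at $E+i\eta$, which has no large deviations from below. By monotonicity, the logarithm of their ratio is at most an explicit function $U$ of the phase, with small mean and one logarithmic singularity per site of the box (Theorem \ref{th_box}). Large values of $f$ need no separate treatment.
\item Two nearby central phases determine one scale $q=q_k$. For boxes slightly shorter than $q$, the translates that contain the origin use up almost all singularities of $U$. A pigeonhole count then gives two good boxes close to $[-q,0]$ and $[0,q]$, and a box close to $[-q/2,q/2]$ that loses only a factor of about $e^{\beta(\alpha)q}$. One Poisson formula on each box proves Theorem \ref{th_finite}.
\item Maximizing a generalized eigenfunction against an exponential weight produces a central phase. Thus Theorem \ref{th_finite} gives exponential decay at once, with no patching.
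\end{enumerate}

Several ideas come from earlier work. Comparing the number of bad translates of a box with the number of zeros of its determinant goes back to \cite{J94,J99}. That the sharp constant requires first establishing decay between resonances is an insight of \cite{JL18}; the two outer boxes play this role. The singularities of $U$ are a version of the intersection points of \cite{JK24}. Proposition \ref{prop_count} is a counting form of the monotone eigenvalue branches of \cite{JK19,Kach,JK24}, and its min-max proof is close to the one in \cite[Section 3.1]{Cao}. The use of complex energies in the Thouless formula is classical \cite{CS}, and Lemma \ref{lemma_complex} is an analogue of the uniform upper bounds of \cite{JM}.

From the literature we use only the textbook facts stated in Subsections \ref{sub_spectral} and \ref{sub_rotation}. We do not discuss the supplements to the main theorem in \cite{JK24}, such as uniformity of localization in the energy.

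\section{Some preliminaries: spectral theory, determinants, and rotations}

We write $[a;b]$ and $(a;b)$ for the sets of integers in $[a,b]$ and $(a,b)$. Decreasing $\gamma$ preserves \eqref{eq_f2}, so we assume $\gamma\le1$. The energy $E\in\R$ is fixed, and $L:=L(E)$, $\beta:=\beta(\alpha)$.

\subsection{Density of states and generalized eigenfunctions}\label{sub_spectral}
For a finite interval $I\subset\Z$, let $H_I(x)$ be the Dirichlet restriction of $H(x)$ to $I$, with the infinite site removed if it lies in $I$. Then $H_{I+j}(x)=H_I(x+j\alpha)$. Let $N_I(x,\lambda)$ be the number of eigenvalues of $H_I(x)$ below $\lambda$, plus one if $I$ contains the infinite site. The probability measures $d\overline N_\ell$ with distribution functions
$$
\overline N_\ell(\lambda):=\frac1\ell\int_0^1N_{[1;\ell]}(x,\lambda)\,dx
$$
converge weakly, as $\ell\to\infty$, to a probability measure $dN$, the density of states. The Lyapunov exponent is given by the Thouless formula
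\begin{equation}\label{eq_thouless}
L(E)=\int_\R\log|\lambda-E|\,dN(\lambda)
\end{equation}
and is finite by \eqref{eq_f3}; see \cite{CFKS,PF}. As in \cite{JK24}, one may take \eqref{eq_thouless} as the definition.

We also need Schnol's theorem \cite{Ber}: \emph{spectrally almost every energy admits a generalized eigenfunction}. Its usual proof does not require a bounded potential. Indeed, let $\mu_{ml}$ be the spectral measure of $H(x)$ for the basis vectors $e_m,e_l$ at finite sites, and let $\rho=\sum_m(1+|m|)^{-2}\mu_{mm}$. At $\rho$-almost every energy, the matrix $F_{ml}=d\mu_{ml}/d\rho$ is positive semi-definite and $\sum_m(1+|m|)^{-2}F_{mm}=1$. Its columns solve the eigenvalue equation, since each $e_m$ is in the domain of $H(x)$. Hence some column is a non-zero solution of at most linear growth.

\subsection{Box determinants}
Let $P_I(x,z):=\det(H_I(x)-z)$, where the determinant of an empty matrix is $1$. We omit $x$ when it is fixed. If $I$ contains the infinite site, $P_I$ is the product of the determinants on the two sides of that site. Since the eigenvalues are real,
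\begin{equation}\label{eq_trivial}
|P_I(E+i\eta)|\ge|P_I(E)|,\qquad|P_I(E+i\eta)|\ge\eta^{|I|},\qquad0<\eta\le1.
\end{equation}

\begin{lemma}\label{lemma_det}
If $I,J$ are adjacent disjoint intervals and $z=E+i\eta$ with $\eta>0$, then
\begin{equation}\label{eq_cut}
|P_I(z)P_J(z)|\le(1+\eta^{-1})|P_{I\cup J}(z)|.
\end{equation}
If $H(x)\psi=E\psi$ and $a<m<b$, then
\begin{equation}\label{eq_poisson}
|P_{(a;b)}(E)\psi(m)|\le|P_{(m;b)}(E)\psi(a)|+|P_{(a;m)}(E)\psi(b)|.
\end{equation}
\end{lemma}
\begin{proof}
Assume first that the intervals do not contain the infinite site. Inequality \eqref{eq_cut} is trivial if $I$ or $J$ is empty. For $I=[a;c]$ and $J=[c+1;b]$, expansion of the determinant and Cramer's rule give, at the point $z$,
$$
P_IP_J-P_{I\cup J}=P_{[a;c-1]}P_{[c+2;b]}=-P_{I\cup J}\cdot(H_{I\cup J}-z)^{-1}(c,c+1).
$$
The resolvent has norm at most $\eta^{-1}$, and \eqref{eq_cut} follows.

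On $(a;b)$ we have $(H_{(a;b)}-E)\psi=-\psi(a)e_{a+1}-\psi(b)e_{b-1}$. Multiply by the adjugate matrix of $H_{(a;b)}-E$. Its entries $(m,a+1)$ and $(m,b-1)$ are $\pm P_{(m;b)}(E)$ and $\pm P_{(a;m)}(E)$, which gives the Poisson formula \eqref{eq_poisson}.

Now suppose that the infinite site $m_0$ is present. In \eqref{eq_cut}, cancel from both sides the determinant of the part that $m_0$ separates from the cut; this reduces to the previous case. Inequality \eqref{eq_poisson} is trivial for $m=m_0$. For $m_0<m$, apply it on $(m_0;b)$, use $\psi(m_0)=0$, and multiply by $|P_{(a;m_0)}(E)|$. The case $m_0>m$ is symmetric.
\end{proof}

\subsection{Irrational rotations}\label{sub_rotation}
We use two facts. First \cite{Khin},
\begin{equation}\label{eq_sep}
\dist(j\alpha,\Z)>\frac1{2q_k}\quad\text{for }0<|j|<q_k.
\end{equation}
Second, if $g$ is $1$-periodic and Riemann integrable and $\omega$ is irrational, then
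$$
\frac1r\sum_{i=0}^{r-1}g(x+i\omega)\to\int_0^1g(t)\,dt\quad\text{as }r\to\infty,\text{ uniformly in }x.
$$
This is Weyl's theorem \cite{KN}. The uniformity is clear for trigonometric polynomials, and follows in general by approximating $g$ from above and below.

\section{Counting box eigenvalues near a fixed energy}

This section contains the only use of the constant $\gamma$. Points of a multiset are always counted with multiplicity.

\begin{prop}\label{prop_count}
For every finite interval $I$ there is a $1$-periodic multiset $\cZ\subset\R$, with $|I|$ points per period, such that for all $x\in\R$ and $t>0$
$$
\#\{\lambda\in\sigma(H_I(x))\colon|\lambda-E|<\gamma t\}\le\#\{\zeta\in\cZ\colon|\zeta-x|\le t\}.
$$
\end{prop}
\begin{proof}
Put
$$
\Phi(x,\lambda):=\sum_{m\in I}\lfloor x+m\alpha\rfloor-N_I(x,\lambda).
$$
We claim that
\begin{equation}\label{eq_flow}
\Phi(x,\lambda)\le\Phi(x+t,\lambda+\gamma t),\qquad t>0.
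\end{equation}
By the min-max principle, $N_I(x,\lambda)$ is the largest dimension of a subspace of $\R^I$ on which the quadratic form of $H_I(x)-\lambda$ is negative definite. This remains true in the presence of the infinite site, if the form is given the value $-\infty$ on vectors that do not vanish there. Let
$$
D:=\{m\in I\colon\lfloor x+t+m\alpha\rfloor>\lfloor x+m\alpha\rfloor\}.
$$
For $m\in I\setminus D$ we have $f(x+m\alpha)\le f(x+t+m\alpha)-\gamma t$ by \eqref{eq_f2}. So, on vectors vanishing on $D$, the form of $H_I(x)-\lambda$ does not exceed that of $H_I(x+t)-\lambda-\gamma t$. Therefore $N_I(x+t,\lambda+\gamma t)\le N_I(x,\lambda)+|D|$. The sum of the integer parts increases by at least $|D|$, and \eqref{eq_flow} follows.

Since $\Phi$ is non-increasing in $\lambda$, \eqref{eq_flow} shows that $\Phi(\cdot,E)$ is non-decreasing. It is integer-valued, and $\Phi(x+1,E)=\Phi(x,E)+|I|$. Let $\cZ$ be the multiset of its jumps, where $\zeta$ has multiplicity $\Phi(\zeta+0,E)-\Phi(\zeta-0,E)$. Applying \eqref{eq_flow} twice, we get
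\begin{align*}
N_I(x,E+\gamma t)-N_I(x,E-\gamma t)&=\Phi(x,E-\gamma t)-\Phi(x,E+\gamma t)\\
&\le\Phi(x+t,E)-\Phi(x-t,E)\le\#(\cZ\cap[x-t,x+t]).\qedhere
\end{align*}
\end{proof}

\section{Decay of solutions inside a box}

\subsection{Complex energies}
Off the real axis, the determinants admit a lower bound with no exceptional phases.

\begin{lemma}\label{lemma_complex}
Let $\ep>0$, $0<\eta\le1$, and $z=E+i\eta$. There is $c>0$ such that
$$
|P_I(x,z)|\ge c\,e^{(L-\ep)|I|}\quad\text{for all }x\in\R\text{ and all finite intervals }I.
$$
\end{lemma}
\begin{proof}
The function $\lambda\mapsto\log|\lambda-z|$ is continuous and bounded below. By weak convergence and \eqref{eq_thouless},
\begin{align*}
\liminf_{\ell\to\infty}\frac1\ell\int_0^1\log|P_{[1;\ell]}(x,z)|\,dx
&=\liminf_{\ell\to\infty}\int_\R\log|\lambda-z|\,d\overline N_\ell(\lambda)\\
&\ge\int_\R\log|\lambda-z|\,dN(\lambda)\ge L.
\end{align*}
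Hence we can fix $\ell$, and then $M$, so that the function
$$
g(x):=\min\{\log|P_{[1;\ell]}(x,z)|,M\}-\log(1+\eta^{-1})
$$
satisfies $\int_0^1g>(L-\ep)\ell$. This function is bounded, by \eqref{eq_trivial}. It is continuous outside a countable set, since $f$ is. So it is Riemann integrable, and Weyl's theorem for the rotation by $\ell\alpha$ gives a constant $C_0$ with
$$
\sum_{i=0}^{r-1}g(x+i\ell\alpha)\ge(L-\ep)\ell r-C_0\quad\text{for all }x\in\R,\ r\ge0.
$$
After a shift of the phase, we may assume $I=[1;n]$. Cut $I$ into $r=\lfloor n/\ell\rfloor$ blocks of length $\ell$ and a shorter remainder. By \eqref{eq_cut} and \eqref{eq_trivial},
$$
\log|P_I(x,z)|\ge\sum_{i=0}^{r-1}g(x+i\ell\alpha)+\ell\log\eta\ge(L-\ep)n-|L-\ep|\ell-C_0+\ell\log\eta.\qedhere
$$
\end{proof}

\subsection{Real energies}
Let $0<\ep<1$ and
$$
\varphi(t):=\frac12\log\Bigl(1+\frac{\ep^4}{\pi^2t^2}\Bigr).
$$
This function is even, positive, and decreasing in $|t|$, and $\int_\R\varphi=\ep^2$. For $n\ge2$, let $\cZ_n$ be the multiset of Proposition \ref{prop_count} for $I=(0;n)$. It has $n-1$ points per period. Define the $1$-periodic function
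\begin{equation}\label{eq_U}
U_n(x):=\sum_{\zeta\in\cZ_n}\varphi(x-\zeta)\in(0,+\infty],\qquad\text{so that}\quad\int_0^1U_n(x)\,dx=(n-1)\ep^2.
\end{equation}
The next estimate takes the place of a large deviation theorem.

\begin{theorem}\label{th_box}
There is $C=C(f,\alpha,E,\ep)$ with the following property. If $H(x)\psi=E\psi$, $j<m<j+n$, and $U_n(x+j\alpha)<\infty$, then
\begin{equation}\label{eq_box}
|\psi(m)|\le Ce^{U_n(x+j\alpha)}\Bigl(e^{-(L-\ep)(m-j)}|\psi(j)|+e^{-(L-\ep)(j+n-m)}|\psi(j+n)|\Bigr).
\end{equation}
\end{theorem}
\begin{proof}
Let $\eta=\gamma\ep^2/\pi<1$, $z=E+i\eta$, $I=(j;j+n)$, and $U=U_n(x+j\alpha)$. List the eigenvalues $\lambda_i$ of $H_I(x)=H_{(0;n)}(x+j\alpha)$ by increasing distance to $E$. List the points $\zeta_i$ of $\cZ_n$ by increasing distance to $x+j\alpha$. Proposition \ref{prop_count} gives $|\lambda_i-E|\ge\gamma|x+j\alpha-\zeta_i|$, and the right hand side is positive because $U<\infty$. Hence $P_I(E)\ne0$, and
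$$
\log\left|\frac{P_I(z)}{P_I(E)}\right|=\sum_i\varphi\Bigl(\frac{\lambda_i-E}{\gamma}\Bigr)\le\sum_i\varphi(x+j\alpha-\zeta_i)\le U.
$$
Using this together with \eqref{eq_trivial}, then \eqref{eq_cut}, and then Lemma \ref{lemma_complex}, we obtain
$$
\left|\frac{P_{(m;j+n)}(E)}{P_I(E)}\right|\le e^U\left|\frac{P_{(m;j+n)}(z)}{P_I(z)}\right|\le\frac{(1+\eta^{-1})e^U}{|P_{[j+1;m]}(z)|}\le Ce^{U-(L-\ep)(m-j)}.
$$
In the same way, $|P_{(j;m)}(E)/P_I(E)|\le Ce^{U-(L-\ep)(j+n-m)}$. Substitute both bounds into \eqref{eq_poisson}.
\end{proof}

\section{Proof of localization: three boxes}

In this section we state the main lemma and deduce both theorems from it. The lemma is proved in Section \ref{sec_lemma}.

\subsection{The parameters and the main lemma}\label{sub_param}
Fix $0<\delta<L-\beta$. Put
$$
\tau:=\frac{L-\beta-\delta}{16L}\in\Bigl(0,\frac1{16}\Bigr),
$$
and fix $\ep>0$ so small that
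\begin{equation}\label{eq_eps}
2\ep<\tau,\qquad10\ep<(L-\delta-\ep)\tau,\qquad22\ep<8L\tau.
\end{equation}
Let $x,y\in\R$ be $\delta$-central phases at a small distance $d=|x-y|>0$. Define $k$ by
\begin{equation}\label{eq_scale}
q_k\le\frac1{10d}<q_{k+1},
\end{equation}
and set
$$
q:=q_k,\qquad s:=\lfloor\tau q\rfloor,\qquad n:=q-s,\qquad U:=U_n.
$$
Note that $q\to\infty$ as $d\to0$, while $\tau$, $\ep$, and the constant $C$ in \eqref{eq_box} stay fixed.

\begin{lemma}\label{lemma_main}
If $d$ is small enough, then there are a phase $w\in\{x,y\}$ and integers $j_-,j_0,j_+$ such that
\begin{equation}\label{eq_positions}
j_-+q,\quad j_0+q/2,\quad j_+\quad\text{all lie in }(-s,2s),
\end{equation}
and
$$
U(w+j_\pm\alpha)\le10\ep q,\qquad U(w+j_0\alpha)\le(\beta+11\ep)q.
$$
\end{lemma}

\subsection{Proof of Theorem \ref{th_finite}}
Suppose that there are infinitely many $\delta$-central phases in $[0,1)$. Then we can choose $x,y$ as above with $d$ arbitrarily small. Take $w,j_-,j_0,j_+$ from Lemma \ref{lemma_main}, and let $\psi$ be a solution of $H(w)\psi=E\psi$ satisfying \eqref{eq_central}.

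By \eqref{eq_positions}, the endpoints of the boxes
$$
(j_-;j_-+n),\qquad(j_0;j_0+n),\qquad(j_+;j_++n)
$$
are within $2s$ of the endpoints of $(-q,0)$, $(-q/2,q/2)$, $(0,q)$, respectively. So $j_0$ lies in the left box and $j_0+n$ lies in the right box, each at distance at least $q/2-4s>0$ from the endpoints of that box. At those endpoints, $|\psi|\le e^{\delta(q+2s)}$. Estimate \eqref{eq_box} on the two outer boxes gives
$$
\max\{|\psi(j_0)|,|\psi(j_0+n)|\}\le2C\exp\bigl\{10\ep q-(L-\ep)(q/2-4s)+\delta(q+2s)\bigr\}.
$$
Now apply \eqref{eq_box} on the middle box, with $m=0$:
\begin{align*}
1=|\psi(0)|&\le2C\exp\bigl\{(\beta+11\ep)q-(L-\ep)(q/2-2s)\bigr\}\max\{|\psi(j_0)|,|\psi(j_0+n)|\}\\
&\le4C^2\exp\bigl\{(\beta+\delta-L+22\ep)q+8Ls\bigr\}\\
&\le4C^2\exp\bigl\{(22\ep-8L\tau)q\bigr\}.
\end{align*}
Here we used $\delta<L$, $s\le\tau q$, and $\beta+\delta-L=-16L\tau$. By \eqref{eq_eps}, the last expression tends to zero as $q\to\infty$, a contradiction.\qed

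\subsection{Proof of Theorem \ref{th_main}}
Let $\psi$ be a generalized eigenfunction of $H(x)$ with energy $E$, and let $0<\delta<L-\beta$. For each $m\in\Z$, the function $p\mapsto|\psi(p)|e^{-\delta|p-m|}$ tends to zero at infinity, so it attains a positive maximum at some $p=p(m)$. Comparison with the value at $p+l$ gives
$$
|\psi(p+l)|\le e^{\delta(|p+l-m|-|p-m|)}|\psi(p)|\le e^{\delta|l|}|\psi(p)|,\qquad l\in\Z.
$$
Thus the solution $\psi(p+\cdot)/\psi(p)$ shows that $x+p\alpha$ is a $\delta$-central phase. By Theorem \ref{th_finite} and the irrationality of $\alpha$, all the points $p(m)$ belong to one finite set $S$. Comparison with the value at $m$ now gives
$$
|\psi(m)|\le|\psi(p(m))|e^{-\delta|p(m)-m|}\le e^{-\delta|m|}\max_{p\in S}|\psi(p)|e^{\delta|p|}.
$$
Letting $\delta\uparrow L-\beta$ proves the decay estimate.

By Schnol's theorem, spectrally almost every energy with $L(E)>\beta$ is therefore an eigenvalue of $H(x)$. Since there are at most countably many eigenvalues, the spectral measures are pure point on this set.\qed

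\section{Proof of the main lemma}\label{sec_lemma}

We keep the notation of Subsection \ref{sub_param} and assume that $q$ is large. For $j\in\Z$, let
$$
A_j:=\Bigl[x+j\alpha-\frac1{5q},\,x+j\alpha+\frac1{5q}\Bigr],\qquad\nu_j:=\#(\cZ_n\cap A_j).
$$
Call $j$ \emph{typical} if $\int_{A_j}U\le\ep$. Let $W$ be any set of $q$ consecutive integers. By \eqref{eq_sep}, the intervals $A_j$, $j\in W$, are disjoint modulo $1$. In view of \eqref{eq_U}, this gives
\begin{equation}\label{eq_budget}
\sum_{j\in W}\nu_j\le n-1,\qquad\#\{j\in W\colon j\text{ is not typical}\}\le\ep q.
\end{equation}

\subsection{For typical translates, only nearby singularities matter}
Let $j$ be typical, and let $t$ be one of the points $x+j\alpha$, $y+j\alpha$. By \eqref{eq_scale}, $t$ is within $1/(10q)$ of the center of $A_j$. If $\zeta\notin A_j$, then the segment of length $1/(10q)$ going from $t$ towards $\zeta$ lies in $A_j$, and $\varphi(u-\zeta)\ge\varphi(t-\zeta)$ for all $u$ on it. Hence $\varphi(t-\zeta)\le10q\int_{A_j}\varphi(u-\zeta)\,du$. Summing over all such $\zeta\in\cZ_n$, we get
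$$
U(t)\le10\ep q+\sum_{\zeta\in\cZ_n\cap A_j}\varphi(t-\zeta).
$$
If $\nu_j=0$, the sum is empty. If $\nu_j=1$, then one of the two choices of $t$ is at distance at least $d/2$ from the only $\zeta$ in the sum. By \eqref{eq_scale} and the definition of $\beta$,
$$
\varphi(d/2)\le\log(1+1/d)\le\log(1+10q_{k+1})\le(\beta+\ep)q.
$$
Thus, for typical $j$,
\begin{align}
\nu_j=0\quad&\Longrightarrow\quad\max\{U(x+j\alpha),U(y+j\alpha)\}\le10\ep q,\label{eq_nu0}\\
\nu_j=1\quad&\Longrightarrow\quad\min\{U(x+j\alpha),U(y+j\alpha)\}\le(\beta+11\ep)q.\label{eq_nu1}
\end{align}

\subsection{Translates containing the origin need a singularity}
Let
$$
J:=[-n+s;-s]=[-q+2s;-s],\qquad|J|=n-2s+1.
$$
For $j\in J$, the box $(j;j+n)$ contains the origin at distance at least $s$ from both endpoints. We claim that $\nu_j\ge1$ for every typical $j\in J$. Otherwise, apply \eqref{eq_box} with $m=0$ to a solution of $H(x)\psi=E\psi$ satisfying \eqref{eq_central}. By \eqref{eq_nu0}, this gives
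$$
1\le2C\exp\{10\ep q-(L-\delta-\ep)s\},
$$
which is false for large $q$ by \eqref{eq_eps}.

\subsection{The count}
Call $j$ \emph{good} if it is typical and $\nu_j=\one_J(j)$. Let $W\supset J$ be a set of $q$ consecutive integers. By the previous subsection, $\nu_j-\one_J(j)$ is a non-negative integer for every typical $j$. By \eqref{eq_budget},
$$
\sum_{j\in W,\ j\text{ typical}}(\nu_j-\one_J(j))\le(n-1)-(|J|-\ep q)=2s-2+\ep q.
$$
So the number of $j\in W$ that are not good, including those that are not typical, is at most
$$
2s-2+2\ep q<3s-1,
$$
since $2\ep q<\tau q<s+1$. Therefore any $3s-1$ points of $W$ include a good one. We use this three times.

\begin{enumerate}
\item For $W=[-q+2s;2s-1]$, the set $W\setminus J=(-s;2s)$ has $3s-1$ points. Let $j_+$ be a good one. Then $\nu_{j_+}=0$.
\item For $W=[-q-s+1;-s]$, the set $W\setminus J=(-q-s;-q+2s)$ has $3s-1$ points. Let $j_-$ be a good one. Then $\nu_{j_-}=0$.
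\item The set $(-q/2-s;-q/2+2s)$ has at least $3s-1$ points, and it is contained in $J$ because $6s\le q$. Let $j_0$ be a good one. Then $\nu_{j_0}=1$.
\end{enumerate}
These integers satisfy \eqref{eq_positions}. By \eqref{eq_nu1}, we can choose $w\in\{x,y\}$ with $U(w+j_0\alpha)\le(\beta+11\ep)q$. By \eqref{eq_nu0}, the same $w$ satisfies $U(w+j_\pm\alpha)\le10\ep q$. This proves Lemma \ref{lemma_main}.\qed

\end{document}
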